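\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\wtil}{\widetilde}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[An explicit bundle of K3 manifolds]{An explicit bundle of K3 manifolds and the Nielsen realization problem}
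\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giansiracusa, Kupers and Tshishiku showed that the characteristic class $\kappa_{\ca L_2}$ of bundles of K3 manifolds is non-zero, and that the mapping class group of the K3 manifold does not lift to diffeomorphisms. We give elementary proofs of both theorems. The first comes from an explicit family of intersections of three diagonal quadrics, and the second from seven commuting Dehn twists and the Euler characteristic. Neither proof uses periods, arithmetic groups or gauge theory.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{K3 surface} is a simply connected compact complex surface with trivial canonical bundle. Any two are diffeomorphic as oriented manifolds \cite[Chapter VIII]{BHPV}, and we write $K$ for this common manifold. Its Euler characteristic is $24$. If $\pi\colon E\to B$ is a smooth oriented bundle with fiber $K$ and vertical tangent bundle $T_vE$, then each $c\in H^i(B\SO(4);\Q)$ determines a \emph{generalized Miller--Morita--Mumford class}
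\[\kappa_c(E)\coloneqq\int_\pi c(T_vE)\in H^{i-4}(B;\Q).\]
It is pulled back from a universal class $\kappa_c$ on $B\Diff(K)$, where $\Diff(K)$ is the topological group of $C^2$-diffeomorphisms preserving the orientation. Our first goal is a new proof of the following theorem of Giansiracusa, Kupers and Tshishiku \cite{GKT} about the Hirzebruch polynomial $\ca L_2=\frac1{45}(7p_2-p_1^2)$.

\begin{mainthm}\label{thm:kappa}
In $H^4(B\Diff(K);\Q)$ we have $\kappa_{\ca L_2}\neq0$.
\end{mainthm}

There are two proofs in \cite{GKT}. One uses the moduli stack of quasi-polarized K3 surfaces, and quotes the non-vanishing of powers of its Hodge class from \cite{vdGK,Petersen}; this rests on the period map and the Baily--Borel compactification. The other uses Einstein metrics, the global Torelli theorem and Franke's work on automorphic cohomology. We follow the first in reducing to the square of the Hodge class, but we write down a bundle by equations and compute on it directly. The only tools beyond basic complex geometry are the Thom--Porteous formula and the index theorem for families. In the end, the theorem comes down to a solution of two linear equations in three unknowns.

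Our second goal is a new proof of the other main theorem of \cite{GKT}, which concerns the mapping class group $\Mod(K)\coloneqq\pi_0\Diff(K)$.

\begin{mainthm}\label{thm:nielsen}
No homomorphism $\Mod(K)\to\Diff(K)$ is a section of the projection $\Diff(K)\to\Mod(K)$.
\end{mainthm}

This statement goes back to \cite{Giansiracusa}. The proof there had a gap, which was filled in \cite{GKT} by combining the non-vanishing of $\kappa_{\ca L_3}$ with Bott's vanishing theorem. Later proofs use Seiberg--Witten theory to show that even certain subgroups of order two do not lift \cite{BK,FL,Konno,LS}. We observe that a larger finite subgroup makes the problem easy: $\Mod(K)$ contains $(\Z/2)^7$, and $\Diff(K)$ does not. So there is no injective homomorphism $\Mod(K)\to\Diff(K)$ at all. This argument occupies Section \ref{sec:nielsen} and is independent of Theorem \ref{thm:kappa}.

The paper \cite{GKT} also contains two supplements to these theorems, concerning higher $L$-polynomials and finite-index subgroups of $\Mod(K)$. We do not reprove those.

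\section{Intersections of diagonal quadrics}\label{sec:family}

In this section we construct an equivariant family of K3 surfaces. Let $M=(\C^3)^6$, and let $U\subset M$ be the open set of those $a=(a_1,\dots,a_6)$ such that
\begin{center}
any two of the $a_j$ are linearly independent, and any four of them span $\C^3$.
\end{center}
For each of the twenty triples $I=\{i<j<k\}$ put $\Delta_I(a)=\det(a_i,a_j,a_k)$, and call $I$ \emph{dependent} at $a$ if $\Delta_I(a)=0$. Since no four of the vectors lie in a plane,
\begin{equation}\label{eqn:triples}
\text{at a point of $U$, two distinct dependent triples share at most one index.}
\end{equation}
The base of our family is obtained by adjoining square roots of these determinants:
\[\wtil U\coloneqq\{(a,r)\in U\times\C^{20}\mid r_I^2=\Delta_I(a)\text{ for all }I\}.\]

\begin{lem}\label{lem:smooth}
The space $\wtil U$ is a complex manifold, and each $\{r_I=0\}$ is a hypersurface in it.
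\end{lem}

\begin{proof}
It is enough to show that at $a\in U$ the differentials $d\Delta_I$ of the dependent triples are linearly independent. These $\Delta_I$ are then part of a local coordinate system on $U$, and replacing them by the $r_I$ gives coordinates on $\wtil U$.

Suppose that $\sum\alpha_I\,d\Delta_I=0$, and vary only the vector $a_i$. Then $d\Delta_I$ becomes zero if $i\notin I$. If $i\in I$, it becomes a linear form whose kernel is the plane spanned by the vectors of $I$. By \eqref{eqn:triples} at most two dependent triples contain $i$, and their planes are distinct. So $\alpha_I=0$ whenever $i\in I$, and $i$ was arbitrary.
\end{proof}

The group $G\coloneqq\SL_3(\C)\times(\C^\times)^6$ acts on $\wtil U\times\PP^5$, with $(g,t)$ acting by
\[a_j\mapsto t_j^{-2}\,g\,a_j,\qquad r_{ijk}\mapsto(t_it_jt_k)^{-1}r_{ijk},\qquad x_j\mapsto t_jx_j.\]
It preserves the following family of intersections of three quadrics:
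\[X\coloneqq\{(a,r,x)\in\wtil U\times\PP^5\mid a_1x_1^2+\dots+a_6x_6^2=0\}.\]
Some fibers of $X\to\wtil U$ have nodes. The square roots let us resolve all of them at once.

\begin{prop}\label{prop:family}
There is a $G$-equivariant proper holomorphic submersion $E\to\wtil U$ whose fibers are K3 surfaces, such that $\Lambda^2T_vE$ is equivariantly isomorphic to the trivial line bundle on which $G$ acts by the character $t_1\cdots t_6$.
\end{prop}

\begin{proof}
\emph{Step 1: the singular points.} Let $N_I\subset X$ be the closed subset where $x_s=0$ for all $s\notin I$. The equation of $X$ is a linear relation among the $a_j$, so at every point of $X$ at least three of the $x_j$ are non-zero. Hence the $N_I$ are disjoint, and $r_I=0$ on $N_I$. Moreover $N_I$ meets each fiber in a finite set, because the relation among the vectors of a dependent triple is unique up to scale.

The derivative of $x\mapsto\sum a_jx_j^2$ has image spanned by the $a_j$ with $x_j\neq0$. On $X^\circ\coloneqq X\setminus\bigcup_IN_I$ there are at least four of these, so the derivative is surjective and $X^\circ\to\wtil U$ is a submersion.

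\smallskip
\emph{Step 2: the resolution.} We modify $X_I\coloneqq X^\circ\cup N_I$ for each $I$. We describe the case $I=\{1,2,3\}$; for the other triples, permute the indices and replace some $r_J$ by $\ii\,r_J$ to absorb the resulting signs. Put $y_s=r_{12s}x_s$ for $3\le s\le6$. Applying $\det(a_1,a_2,-)$ to the equation of $X$ gives $y_3^2+y_4^2+y_5^2+y_6^2=0$, that is,
\[\det Y=0,\qquad\text{where}\quad Y\coloneqq\begin{pmatrix}y_3+\ii y_4&\ii y_6-y_5\\ \ii y_6+y_5&y_3-\ii y_4\end{pmatrix}.\]
The matrix $Y$ is defined up to a scalar, and $G$ only multiplies it by $(t_1t_2)^{-1}$. It vanishes on $N_I$. Conversely, by \eqref{eqn:triples} at most one $r_{12s}$ is zero at any point, so if $Y=0$ then the point lies in some $N_{12s}$. Thus $Y$ has rank one on $X^\circ$. Viewing points of $\PP^1$ as lines $\ell\subset\C^2$, set
\[E_I\coloneqq\{(z,\ell)\in X_I\times\PP^1\mid Y(z)\,\ell=0\}.\]
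The projection $E_I\to X_I$ is proper, $G$-equivariant, and an isomorphism over $X^\circ$. The open sets $X_I$ cover $X$ and any two of them intersect in $X^\circ$. So the $E_I$ glue along $X^\circ$ to a $G$-space $E$ which is proper over $X$, and hence over $\wtil U$.

We must check that $E\to\wtil U$ is a submersion of manifolds at the points above $z\in N_{123}$. Near $z$ we normalize $x_3=1$. By \eqref{eqn:triples}, the functions $r_{124},r_{125},r_{126}$ are non-zero near $z$. In particular $a_1,a_2,a_4$ is a basis, and the equation of $X$ is equivalent to its images under
\[\det(a_1,a_2,-),\qquad\det(a_1,a_4,-),\qquad\det(a_2,a_4,-).\]
The first is $\det Y=0$. The other two express $x_2^2$ and $x_1^2$ as holomorphic functions of $(a,x_4,x_5,x_6)$. Since $x_1,x_2\neq0$ at $z$, they eliminate $x_1$ and $x_2$ near $z$. We may then replace the coordinates $x_4,x_5,x_6$ by $y_4,y_5,y_6$, while $\tr Y=2y_3=2r_{123}$. This identifies a neighborhood of $z$ in $X$ with an open subset of
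\[\{(a,r,Y)\in\wtil U\times\Mat_2(\C)\mid\det Y=0,\ \tr Y=2r_{123}\}.\]
Over this neighborhood, $E\to\wtil U$ is therefore an open part of the pullback along $2r_{123}\colon\wtil U\to\C$ of
\begin{equation}\label{eqn:model}
\{(Y,\ell)\in\Mat_2(\C)\times\PP^1\mid Y\ell=0\}\xrightarrow{\ \tr\ }\C.
\end{equation}
The source of \eqref{eqn:model} is a vector bundle over $\PP^1$, and the trace is a non-zero linear form on each of its fibers. So \eqref{eqn:model} is a submersion, and so is its pullback.

\smallskip
\emph{Step 3: the fibers.} On $X^\circ$ the fiberwise normal bundle in $\PP^5$ is $\ca O(2)\otimes\C^3$, and $\det T\PP^5\cong\ca O(6)\otimes\det\C^6$. This gives an equivariant isomorphism
\[\Lambda^2T_vX^\circ\cong\det\C^6\otimes(\det\C^3)^{-1},\]
and $G$ acts on the right-hand side by $t_1\cdots t_6$. The analytic set $E\setminus X^\circ$ lies over the hypersurfaces $\{r_I=0\}$ and has fibers of dimension at most one, so it has codimension at least two in $E$. By Hartogs' theorem the isomorphism and its inverse extend over $E$. In particular every fiber of $E$ has trivial canonical bundle.

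Over the dense subset of $\wtil U$ where no $r_I$ vanishes, the fibers are smooth complete intersection surfaces in $\PP^5$, hence simply connected. By Ehresmann's theorem $E\to\wtil U$ is a smooth fiber bundle, so all fibers are simply connected. Thus they are K3 surfaces.
\end{proof}

\begin{rmk}
The local model \eqref{eqn:model} is Atiyah's simultaneous resolution of a node \cite{Atiyah}. The individual surfaces are well known: they cover the double planes branched along six lines, see e.g.\ \cite{Laterveer}.
\end{rmk}

\section{Miller--Morita--Mumford classes and the Hodge class}\label{sec:kappa}

We now compute $\kappa_{\ca L_2}$ for the Borel construction of this family. The following formula appears in \cite[Table 1]{GKT}, where it is derived from Riemann--Roch calculations in \cite{vdGK}. We include a direct proof.

\begin{lem}\label{lem:hodge}
Let $\pi\colon E\to B$ be a proper holomorphic submersion whose fibers are K3 surfaces. If $\Lambda^2T_vE\cong\pi^*L$ and $\lambda=c_1(L)$, then $\kappa_{\ca L_2}(E)=8\lambda^2$.
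\end{lem}

\begin{proof}
The Chern classes of $T_vE$ satisfy $p_1=c_1^2-2c_2$ and $p_2=c_2^2$. Hence
\[\ca L_2(T_vE)=\frac{-c_1^4+4c_1^2c_2+3c_2^2}{45}=16\td_4(T_vE),\]
where $\td_4$ is the component of the Todd class in $H^8$. The index theorem for families \cite{AS}, applied to the fiberwise Dolbeault complex, says that $\int_\pi\td(T_vE)$ is the Chern character of $\sum_q(-1)^qR^q\pi_*\ca O_E$. (An identity in rational cohomology can be checked over compact subsets, so $B$ need not be compact.) For $q=0,1,2$ these bundles are $\ca O_B$, $0$ and, by Serre duality, $L$. Thus $\int_\pi\td(T_vE)=1+e^\lambda$, whose component in $H^4$ is $\lambda^2/2$.
\end{proof}

To stay among complex manifolds we use a finite-dimensional approximation to $EG$, as in \cite{EG}. For large $n$, the group $G$ acts freely on the highly connected variety
\[P\coloneqq\{3\times n\text{ matrices of rank }3\}\times(\C^n\setminus0)^6.\]
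For a complex $G$-manifold $W$, put $W_G\coloneqq(P\times W)/G$. The representations $g$ and $t_j^2$ of $G$ give a vector bundle $V$ of rank three and line bundles $L_1,\dots,L_6$ on $P/G$. We have $c_1(V)=0$, and we write
\[w\coloneqq c_2(V),\qquad u_j\coloneqq c_1(L_j).\]
The space $M_G$ is the total space of $\bigoplus_j\Hom(L_j,V)$. Therefore $H^4(M_G;\Q)\cong H^4(BG;\Q)$ has a basis consisting of $w$ and the products $u_iu_j$ with $i\le j$.

\begin{prop}\label{prop:nonzero}
The class $(u_1+\dots+u_6)^2$ has non-zero image in $H^4(\wtil U_G;\Q)$.
\end{prop}

\begin{proof}
The map $f\colon\wtil U_G\to U_G$ is a proper map of degree $2^{20}$ between oriented manifolds of the same dimension. Then $f_!f^*=2^{20}$, so $f^*$ is injective on rational cohomology, and it suffices to work on $U_G$.

The complement of $U_G$ in $M_G$ is the union of the loci $Z_S$, for $S\subset\{1,\dots,6\}$ with $|S|=2$ or $4$, on which the tautological map $\bigoplus_{j\in S}L_j\to V$ does not have maximal rank. Each $Z_S$ is an irreducible subvariety of complex codimension two, since this is so for the corresponding variety of $3\times2$ or $3\times4$ matrices. Hence $H^4(M_G,U_G;\Q)$ is spanned by the fundamental classes of the $Z_S$. By the long exact sequence of the pair, the classes $[Z_S]$ span the kernel of
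\[H^4(M_G;\Q)\longrightarrow H^4(U_G;\Q).\]

We use the following case of the Thom--Porteous formula \cite[Theorem 14.4]{Fulton}. Let $F\to F'$ be a map of vector bundles of ranks $k$ and $k+1$ on a smooth variety. If the locus where it is not injective is irreducible of codimension two, then the degree four part of $c(F')/c(F)$ is a positive multiple of the class of that locus. Apply this to $L_i\oplus L_j\to V$, and for $|S|=4$ to the dual map $V^*\to\bigoplus_{j\in S}L_j^*$. It shows that the kernel is spanned by the classes
\begin{equation}\label{eqn:relations}
w+u_i^2+u_iu_j+u_j^2\quad(i<j)\qquad\text{and}\qquad-w+\sum_{\substack{i,j\in S\\ i<j}}u_iu_j\quad(|S|=4).
\end{equation}
Define a linear form $\phi$ on $H^4(M_G;\Q)$ by
\[\phi(w)=12,\qquad\phi(u_i^2)=-7,\qquad\phi(u_iu_j)=2\quad(i\neq j).\]
It vanishes on the classes \eqref{eqn:relations}, as $12-7+2-7=0$ and $-12+6\cdot2=0$. However,
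\[\phi\big((u_1+\dots+u_6)^2\big)=6\cdot(-7)+30\cdot2=18.\]
So $(u_1+\dots+u_6)^2$ is not in the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
By Proposition \ref{prop:family}, $E_G\to\wtil U_G$ is a smooth oriented bundle with fiber $K$ to which Lemma \ref{lem:hodge} applies, with $\lambda=\frac12(u_1+\dots+u_6)$. Thus $\kappa_{\ca L_2}(E_G)=2(u_1+\dots+u_6)^2$, and this is non-zero by Proposition \ref{prop:nonzero}. The universal class pulls back to it, and so is non-zero as well.
\end{proof}

\begin{rmk}
Computing relations by removing loci from an equivariant vector bundle is a standard method in intersection theory. It has been applied to moduli of K3 surfaces in \cite{DiLorenzo,COP}.
\end{rmk}

\section{Nielsen realization}\label{sec:nielsen}

A section of $\Diff(K)\to\Mod(K)$ would be injective, so Theorem \ref{thm:nielsen} follows at once from the next two lemmas.

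\begin{lem}\label{lem:twists}
The group $\Mod(K)$ contains a subgroup isomorphic to $(\Z/2)^7$.
\end{lem}

\begin{proof}
A Kummer surface contains sixteen disjoint spheres of self-intersection $-2$. Choose seven of them, $S_1,\dots,S_7\subset K$. They have disjoint tubular neighborhoods, each diffeomorphic to
\[D=\{(x,v)\in S^2\times\R^3\mid x\cdot v=0,\ |v|\le1\}.\]
Let $\rho(\xi,\theta)$ be the rotation through the angle $\theta$ about the oriented axis $\xi\in\R^3\setminus0$, applied to both $x$ and $v$. Let $h=h(|v|)$ be a smooth function equal to $\pi$ near $|v|=0$ and to $0$ near $|v|=1$. The \emph{Dehn twist} $\tau$ moves $(x,v)$ by $\rho(x\times v,h)$. For small $v\ne0$ it is $(x,v)\mapsto(-x,-v)$, so it extends smoothly over $v=0$.

The square $\tau^2$ is given by $\rho(x\times v,2h)$. It is isotopic to the identity: first use
\[\rho\big(sx+(1-s)\,x\times v,\ 2h\big),\qquad\text{and then}\qquad\rho\big(x,\ 2(1-s)h\big),\qquad0\le s\le1.\]
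The first family is the identity near $v=0$, and the second is smooth there. Both are the identity near $\partial D$. Each of these maps preserves $|v|$ and its own axis, so negating the angle gives its inverse.

We obtain diffeomorphisms $\tau_1,\dots,\tau_7$ of $K$ with disjoint supports. Their classes in $\Mod(K)$ commute and square to the identity. On homology, $\tau_i$ negates the non-zero class $[S_i]\in H_2(K;\Q)$ and fixes $[S_j]$ for $j\neq i$. So no non-empty product of distinct $\tau_i$ is trivial in $\Mod(K)$.
\end{proof}

\begin{lem}\label{lem:rank}
If $A\cong(\Z/2)^k$ is a subgroup of $\Diff(K)$, then $k\le6$.
\end{lem}

\begin{proof}
A $C^1$-action of a finite group on a closed manifold is $C^1$-conjugate to a smooth one \cite{Palais}, and a smooth action is simplicial for some triangulation \cite{Illman}. So we may assume that $A$ acts smoothly and simplicially. Then $\chi(K)=24$ is a signed sum of the sizes of the orbits of simplices. These sizes are powers of $2$ and $16\nmid24$, so some orbit has at most $8$ elements. Hence a subgroup $A'$ of index at most $8$ fixes the barycenter $z$ of a simplex.

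The group $A'$ preserves a Riemannian metric and $K$ is connected, so $A'$ acts faithfully on $T_zK\cong\R^4$. Commuting involutions are simultaneously diagonalizable, and there are only $8$ diagonal $4\times4$ matrices with entries $\pm1$ and determinant $1$. Therefore $|A|\le8\cdot8=2^6$.
\end{proof}

\begin{rmk}
The ingredients of this section are known separately. The isotopy in Lemma \ref{lem:twists} is the one in \cite{Seidel}. Lemma \ref{lem:rank} is a standard orbit count; see \cite[Theorem 2.6]{Ye} for a general version. Bounds on the rank of elementary abelian $2$-groups are used in \cite{Pesikoff} to obstruct homological Nielsen realization for connected sums of $\C P^2$.
\end{rmk}

\begin{thebibliography}{BHPV04}

\bibitem[Ati58]{Atiyah} M.~F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958), 237--244.

\bibitem[AS71]{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. IV}, Ann. of Math. \textbf{93} (1971), 119--138.

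\bibitem[BK23]{BK} D. Baraglia and H. Konno, \emph{A note on the Nielsen realization problem for K3 surfaces}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:1908.03970.

\bibitem[BHPV04]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[COP23]{COP} S. Canning, D. Oprea and R. Pandharipande, \emph{The Chow ring of the moduli space of degree $2$ quasi-polarized K3 surfaces}, arXiv:2307.09284.

\bibitem[DL22]{DiLorenzo} A. Di Lorenzo, \emph{Intersection theory on moduli of smooth complete intersections}, arXiv:2201.06024.

\bibitem[EG98]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[FL24]{FL} B. Farb and E. Looijenga, \emph{The Nielsen realization problem for K3 surfaces}, J. Differential Geom. \textbf{127} (2024); arXiv:2104.08187.

\bibitem[Ful98]{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

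\bibitem[vdGK05]{vdGK} G. van der Geer and T. Katsura, \emph{Note on tautological classes of moduli of K3 surfaces}, Mosc. Math. J. \textbf{5} (2005); arXiv:math/0505211.

\bibitem[Gia09]{Giansiracusa} J. Giansiracusa, \emph{The diffeomorphism group of a K3 surface and Nielsen realization}, J. Lond. Math. Soc. \textbf{79} (2009); arXiv:0705.4545.

\bibitem[GKT21]{GKT} J. Giansiracusa, A. Kupers and B. Tshishiku, \emph{Characteristic classes of bundles of K3 manifolds and the Nielsen realization problem}, Tunis. J. Math. \textbf{3} (2021); arXiv:1907.07782.

\bibitem[Ill78]{Illman} S. Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem[Kon24]{Konno} H. Konno, \emph{Dehn twists and the Nielsen realization problem for spin $4$-manifolds}, Algebr. Geom. Topol. \textbf{24} (2024); arXiv:2203.11631.

\bibitem[Lat16]{Laterveer} R. Laterveer, \emph{A family of K3 surfaces having finite-dimensional motive}, Arch. Math. \textbf{106} (2016).

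\bibitem[LS26]{LS} Y. Lin and Y. Sha, \emph{On the homotopy coherent Nielsen realization problem for K3-type $4$-manifolds}, arXiv:2606.24482.

\bibitem[Pal70]{Palais} R.~S. Palais, \emph{$C^1$ actions of compact Lie groups on compact manifolds are $C^1$-equivalent to $C^\infty$ actions}, Amer. J. Math. \textbf{92} (1970), 748--760.

\bibitem[Pes26]{Pesikoff} E. Pesikoff, \emph{Homological Nielsen realization for the manifolds $\#_n\mathbb{CP}^2$}, arXiv:2605.27537.

\bibitem[Pet19]{Petersen} D. Petersen, \emph{A vanishing result for tautological classes on the moduli of K3 surfaces}, Amer. J. Math. \textbf{141} (2019); arXiv:1606.06716.

\bibitem[Sei08]{Seidel} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, in: Symplectic $4$-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

\bibitem[Ye18]{Ye} S. Ye, \emph{Euler characteristics and actions of automorphism groups of free groups}, Algebr. Geom. Topol. \textbf{18} (2018); arXiv:1707.06788.

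\end{thebibliography}

\end{document}
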